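\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Branching diffusion near the front: the range of the strong law of large numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study super-critical branching Brownian motion whose branching rate $v$ tends to zero at infinity. We determine how close to the front the number of particles in a moving domain obeys the strong law of large numbers, uniformly in the position of the domain. Let $\lambda$ be the growth exponent of the population. If $v(x)$ is eventually at most $\alpha \ln\ln|x|/\ln|x|$ with $\alpha<\lambda/2$, the law holds exactly as long as the expected number of particles is much larger than $\ln t$. At the level $\ln t$ we find all the almost sure limit points. The constant $\lambda/2$ is sharp, and we also locate the threshold for slower decay.
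\end{abstract}

\section{Introduction}

Branching diffusions model populations whose members move and reproduce independently of one another. A classical theme in their theory is the strong law of large numbers: in the super-critical regime, the number of particles in any fixed region is asymptotic to its mean, multiplied by a random factor common to all regions \cite{AH, CS, EHK}. In this paper we ask how far from the origin this description remains valid at all large times.

The process starts with one particle at $x_0\in\R^d$, $d\geq1$. The particles perform independent Brownian motions. A particle at $x$ splits in two at rate $v(x)$ and is annihilated at rate $\beta(x)$. Both rates are continuous and non-negative, $\beta$ has compact support (and may be zero), and
\[
v(x)\to0\quad\text{as }|x|\to\infty .
\]
The operator $\mathcal{L}=\frac12\Delta+v-\beta$ has essential spectrum $(-\infty,0]$. We assume that the top $\lambda$ of its spectrum is positive. Then $\lambda$ is a simple isolated eigenvalue with a bounded positive eigenfunction $\psi$, $\|\psi\|_{L^2}=1$ (see \cite{RS}). Put $\kappa=\sqrt{2\lambda}$ and $b=\kappa/2$. Let $\cN_t$ be the set of particles alive at time $t$, let $X_u(t)$ be their positions, and let $W$ be the limit of the martingale $W_t=e^{-\lambda t}\sum_{u\in\cN_t}\psi(X_u(t))$.

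Fix a bounded Borel set $U$ of positive measure whose boundary has measure zero. Let $n_t(U+y)$ be the number of particles in $U+y$ at time $t$, and define
\[
g(t,y)=e^{\lambda t}\int_{U+y}\psi(z)\,dz,\qquad R(t,y)=\frac{n_t(U+y)}{g(t,y)} .
\]
Up to the front, which moves with speed $b$, the expected number of particles in $U+y$ is asymptotic to $\psi(x_0)g(t,y)$.

The main result of Koralov and Molchanov \cite{KM} concerns compactly supported $v$ and $\beta=0$. In our normalization it says that $R(t,t\mathbf{c})\to W$ for each fixed velocity $\mathbf{c}$ with $|\mathbf{c}|<b$, in $L^2$ and, for smooth $U$, almost surely. Shiozawa \cite{S} found the almost sure exponential growth rate of the population outside linearly growing balls, for branching measures with super-exponentially small tails. The maximal displacement was studied in \cite{Er, LS, NS}, and Poisson limits at the front were obtained in \cite{B1, N}. The closest work to ours is that of Hebbar and Koralov \cite{HK}. For compactly supported rates and $y(t)$ on a fixed ray, they prove that $R(t,y(t))\to W$ in every $L^p$ if $g(t,y(t))\to\infty$, and that the limit law is mixed Poisson if $g(t,y(t))$ has a finite positive limit. These statements are not almost sure ones. An almost sure effect on a finer scale was found by Bocharov \cite{B2}: for a point catalyst on the line, the rightmost particle lags behind $bt$ by about $\kappa^{-1}\ln\ln t$ at arbitrarily large times.

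We look for all the non-decreasing functions $\Theta$ such that, almost surely,
\begin{equation}\label{law}
\lim_{t\to\infty}\ \sup\{|R(t,y)-W|:\ y\in\R^d,\ g(t,y)\geq\Theta(t)\}=0 .
\end{equation}
Suppose first that
\begin{equation}\label{decay}
\limsup_{|x|\to\infty}\ v(x)\,\frac{\ln|x|}{\ln\ln|x|}<\frac{\lambda}{2}.
\end{equation}
We prove that (\ref{law}) then holds \emph{if and only if} $\Theta(t)/\ln t\to\infty$. For compactly supported $v$, the range $|y|\le(b-\eps)t$ thus extends to the optimal range
\[
bt-\frac{d-1}{2\kappa}\ln t-\frac1\kappa\ln\ln t-|y|\to\infty ,
\]
with convergence uniform in $y$. When $\Theta$ is a multiple of $\ln t$, the limit points of $R$ fill an explicit random interval, as in the Erd\H{o}s--R\'enyi law \cite{ER}.

The constant $\lambda/2$ in (\ref{decay}) cannot be increased. For slower decay, a rare particle that gets ahead of the front has time to build a large colony there. The threshold becomes
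\begin{equation}\label{thr}
\Theta^*(t,w)=\ln t\,\big(1+t^{dw/\lambda}(\ln t)^{-d/2}\big),
\end{equation}
where $w$ is the branching rate near the front, up to a factor $1\pm\eps$ in $w$. This is our main result, Theorem~\ref{main}. In particular, (\ref{law}) holds with $\Theta(t)=t^\eps$ for every $v$ that vanishes at infinity.

The exponential moments of $n_t(U+y)$ are too large to be used directly. In Section~\ref{smom} we bound all the factorial moments after discarding the particles whose ancestral lines carry a large value of a certain additive functional. Section~\ref{sden} contains estimates on the density and on this functional. In Section~\ref{sgrowth} we prove the $L^2$ and Poisson limits without any assumption on the rate of decay of $v$. The almost sure results are stated in Section~\ref{sas} and proved in Sections~\ref{sas} and~\ref{sfluct}. In Section~\ref{sshape} we use them to find the radius of the ball covered by the particles, down to the constant term.

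\section{Inequalities on the moments}\label{smom}

In this section the rates only need to be bounded. Let $\cF_t$ be the filtration of the process. For $u\in\cN_t$ and $r\le t$, let $X_u(r)$ be the position of the ancestor of $u$ at time $r$. We write $B$ for a single Brownian motion and $\mathbf{E}_x$ for the corresponding expectation. The standard many-to-one formula states that, for the process started at $x$ and a non-negative functional $\Phi$ of paths on $[0,t]$,
\[
\E_x\sum_{u\in\cN_t}\Phi(X_u)=\mathbf{E}_x\Big[e^{\int_0^t(v-\beta)(B_r)dr}\,\Phi(B)\Big].
\]
Thus the density of particles is the symmetric kernel $\rho(t,x,z)$ of $P_t=e^{t\mathcal{L}}$. It satisfies $\rho(t,x,z)\le e^{\|v\|t}p_t(x-z)$, where $p_t$ is the heat kernel and $\|v\|=\sup v$. Also, for $f\geq0$,
\begin{equation}\label{two}
\E_x\sum_{u\neq u'\in\cN_T}f(X_u(T))f(X_{u'}(T))=2\int_0^TP_r\big[v\,(P_{T-r}f)^2\big](x)\,dr .
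\end{equation}
Taking $f=\psi$ and using $\psi^2\le\|\psi\|\psi$, we see that $W_t$ is bounded in $L^2$. Hence $W_t\to W$ in $L^2$ and almost surely, and $\E W=\psi(x_0)>0$.

Fix $T$ and bounded functions $0\le f\le\chi$. For $u\in\cN_T$, set
\[
\cA_u=\int_0^Tv(X_u(r))\,(P_{T-r}\chi)(X_u(r))\,dr .
\]
By the Markov property,
\begin{equation}\label{twoA}
\text{the expression in (\ref{two}) is at most }\ 2\,\E_x\sum_{u\in\cN_T}f(X_u(T))\cA_u .
\end{equation}
The next lemma is a branching analogue of Khasminskii's lemma \cite{Kh}. Truncation along ancestral lines is a familiar device for homogeneous branching; see \cite{MM} for its use in bounding exponential moments.

\begin{lemma}\label{key}
Let $\eta\geq0$, and let $S_k$ be the $k$-th elementary symmetric function of the numbers $f(X_u(T))$, taken over the particles with $\cA_u\le\eta$. Then
\[
\E_xS_k\le\eta^{k-1}\,\E_xS_1,\qquad k\geq1 .
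\]
Consequently, for $q\geq0$,
\begin{align}
\E_x\prod_{\cA_u\le\eta}\big(1+qf(X_u(T))\big)&\le\exp\Big(\frac{q\,\E_xS_1}{1-q\eta}\Big)&&\text{if }q\eta<1,\label{up}\\
\E_x\prod_{\cA_u\le\eta}\big(1-qf(X_u(T))\big)&\le\exp\big(-q(1-q\eta)\E_xS_1\big)&&\text{if }qf\le1.\label{down}
\end{align}
\end{lemma}
\proof Let $M_k(r,z,a)$ be the expectation of $S_k$ when the process starts at $z$ at time $r$, the integral defining $\cA_u$ runs over $[r,T]$, and $\eta=a$. It vanishes for $a<0$. We show by induction that $M_k\le a^{k-1}M_1$ for $a \geq 0$, writing the step for $r=0$.

Let $\cA(r)$ be the integral defining $\cA_u$, taken along $B$ over $[0,r]$. Every set of $k\geq2$ particles has a last common ancestor, whose two children give rise to $j$ and $k-j$ members of the set. Hence
\[
M_k(0,x,a)=\mathbf{E}_x\int_0^Te^{\int_0^r(v-\beta)(B_s)ds}\,v(B_r)\sum_{j=1}^{k-1}(M_jM_{k-j})(r,B_r,a-\cA(r))\,dr .
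\]
By the inductive assumption and the bound $M_1(r,\cdot,\cdot)\le P_{T-r}\chi$, each term of the sum is at most
\[
(a-\cA(r))^{k-2}\,(P_{T-r}\chi)(B_r)\,M_1(r,B_r,a-\cA(r)).
\]
The Markov property now gives
\[
M_k(0,x,a)\le\mathbf{E}_x\Big[e^{\int_0^T(v-\beta)(B_s)ds}f(B_T)1_{\{\cA(T)\le a\}}\int_0^T(k-1)(a-\cA(r))^{k-2}\,d\cA(r)\Big].
\]
The inner integral is at most $a^{k-1}$, which completes the induction. The product in (\ref{up}) equals $1+\sum_{k\geq1}q^kS_k$, and the product in (\ref{down}) is at most $1-qS_1+q^2S_2$. Both inequalities follow. \qed

\medskip
Lower bounds on probabilities will come from an elementary Poisson estimate.

\begin{lemma}\label{pois}
Let $Z_j$ be finitely many independent random variables with values in $\{0,1,2,\dots\}$. Put $m=\sum\E Z_j$, $m_1=\sum\E Z_j(Z_j-1)$ and $m_2=\sum(\E Z_j)^2$. If $m_2\le1/4$, then
\[
\Prob\Big(\sum Z_j=k\Big)\geq\frac{e^{-m-m_2}}{k!}\,\big(m-m_1-k\sqrt{m_2}\big)_+^k,\qquad k\geq0 .
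\]
\end{lemma}
\proof The numbers $p_j=\Prob(Z_j=1)$ satisfy $\sum p_j\geq m-m_1$ and $p_j\le\sqrt{m_2}$. Since $\E Z_j\le1/2$, we have $\Prob(Z_j=0)\geq\exp(-\E Z_j-(\E Z_j)^2)$. The probability in question is therefore at least $e^{-m-m_2}\sum_{j_1<\dots<j_k}p_{j_1}\cdots p_{j_k}$. The last sum is at least $(\sum p_j-k\max p_j)_+^k/k!$. \qed

\section{Asymptotics of the density}\label{sden}

From now on, $A$ and $c$ denote positive constants that may change from line to line. They may depend on the model and on auxiliary parameters, but not on the time and space variables.

For $\eps\in(0,\lambda)$, choose a closed ball centered at the origin outside of which $v\le\eps$ and $\beta=0$. Let $\sigma=\sigma_\eps$ be its hitting time. Outside the ball, $\mathbf{E}_ze^{-a\sigma}$ is a multiple of the Green function of $a-\frac12\Delta$. Therefore, for $a>0$,
\begin{equation}\label{hit}
\mathbf{E}_ze^{-a\sigma}\asymp(1+|z|)^{\frac{1-d}{2}}e^{-\sqrt{2a}|z|}.
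\end{equation}

\begin{lemma}\label{lpsi}
(a) The function $\ln\psi$ is Lipschitz continuous, with some constant $K$.

(b) $\ln\psi(y)=-\kappa|y|+o(|y|)$ as $|y|\to\infty$.

(c) $\max_{|z-y|=r}\psi(z)\geq e^{(\kappa-o(1))r}\psi(y)$ as $r\to\infty$ and $|y|-r\to\infty$.
\end{lemma}
\proof Part (a) follows from the Harnack inequality and the interior gradient estimate \cite{GT} for the equation $\frac12\Delta\psi=(\lambda-v+\beta)\psi$, whose coefficient is bounded. By optional stopping,
\[
\psi(y)=\mathbf{E}_y\big[e^{\int_0^\sigma(v(B_s)-\lambda)ds}\psi(B_\sigma);\ \sigma<\infty\big].
\]
Hence $c\,\mathbf{E}_ye^{-\lambda\sigma}\le\psi(y)\le A\,\mathbf{E}_ye^{-(\lambda-\eps)\sigma}$, and (b) follows from (\ref{hit}). For (c), we stop instead at the exit time $\tau$ from the ball $B(y,r)$. The quantity $1/\mathbf{E}_ye^{-a\tau}$ is the average of $e^{\sqrt{2a}z_1}$ over the sphere $|z|=r$, which is $e^{(\sqrt{2a}-o(1))r}$. We apply this with $a=\lambda-\eps$ and let $\eps\downarrow0$. \qed

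\medskip
By part (a), $g(t,y)\asymp e^{\lambda t}\psi(y)$, and $\ln g$ is Lipschitz in $(t,y)$. Define
\[
\chi_y(z)=e^{-|z-y|^2},\quad\phi_y(s,z)=P_s\chi_y(z),\quad\Gamma_s(z)=(1+2s)^{-d/2}e^{-|z|^2/(1+2s)} .
\]
Note that $\mathbf{E}_z\chi_y(B_s)=\Gamma_s(z-y)$, $1_{U+y}\le A\chi_y$ and $\langle\psi,\chi_y\rangle\le A\psi(y)$.

\begin{lemma}\label{lrho}
(a) $\rho(t,x,z)\le Ae^{\lambda t}\psi(z)/\psi(x)$ for $t\geq1$.

(b) For each $\eps>0$ and all $s\geq0$, $\ \phi_y(s,z)\le e^{\eps s}\Gamma_s(z-y)+Ae^{\lambda s}\psi(y)$.

(c) There is $c_0>0$ such that, if $T\geq1$, $|y|\le1.2\,bT$ and $|f|\le\chi_y$, then
\[
|P_Tf(x)-e^{\lambda T}\langle\psi,f\rangle\psi(x)|\le Ae^{(\lambda-c_0)T+\kappa|x|}\psi(y).
\]
\end{lemma}
\proof By Lemma~\ref{lpsi}(a), $\rho(1,x,z)\le Ap_1(x-z)\le A\psi(z)/\psi(x)$. Applying $P_{t-1}$ in the variable $z$ gives (a).

It follows that $\phi_y(r,x)\le Ae^{\lambda r}\psi(y)/\psi(x)$ for $r\geq1$. The same bound holds for $r\le1$, since then $\phi_y(r,x)\le Ae^{-|x-y|^2/3}$. For $\eps<\lambda$, the Feynman--Kac formula gives
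\[
\phi_y(s,z)\le e^{\eps s}\Gamma_s(z-y)+\mathbf{E}_z\big[e^{\eps\sigma}\phi_y(s-\sigma,B_\sigma);\ \sigma\le s\big].
\]
As $B_\sigma$ is bounded, this proves (b).

To prove (c), let $\gamma\in(0,\lambda/2)$ be less than the distance from $\lambda$ to the rest of the spectrum. Put $\tilde\rho(t,x,z)=\rho(t,x,z)-e^{\lambda t}\psi(x)\psi(z)$. The functions $\rho(1/2,x,\cdot)$ are bounded in $L^2$, so the spectral theorem gives $|\tilde\rho|\le Ae^{(\lambda-\gamma)t}$ for $t\geq1$. Take $\eps=\gamma/10$, $a=\lambda-\gamma-\eps$, $\kappa'=\sqrt{2a}$ and $\tau=\min(\sigma,T-1)$. The Feynman--Kac formula in the variable $z$ yields
\[
|\tilde\rho(T,x,z)|\le\mathbf{E}_z\big[e^{\eps\tau}|\tilde\rho(T-\tau,x,B_\tau)|\big].
\]
By (\ref{hit}), the event $\sigma\le T-1$ contributes at most $Ae^{(\lambda-\gamma)T-\kappa'|z|}$. On its complement we use $|\tilde\rho(1,x,z')|\le Ae^{\kappa|x|-\kappa'|z'|}$, which follows from Lemma~\ref{lpsi}(b), and $\mathbf{E}_ze^{-\kappa'|B_{T-1}|}\le e^{aT-\kappa'|z|}$. Altogether,
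\[
|\tilde\rho(T,x,z)|\le Ae^{(\lambda-\gamma)T+\kappa|x|-\kappa'|z|}.
\]
We integrate this against $\chi_y$. For $|y|\le0.6\,\kappa T$ we have
\[
(\kappa-\kappa')|y|=\frac{2.2\,\gamma|y|}{\kappa+\kappa'}\le0.8\,\gamma T,\qquad e^{-\kappa|y|}\le Ae^{0.1\gamma T}\psi(y).
\]
Thus (c) holds with $c_0=\gamma/10$. \qed

\medskip
As in \cite{AH, EHK}, we shall condition on the state of the process at an earlier time. Let
\[
\Delta_t=e^{-c_0t/2}\sum_{u\in\cN_{\delta t}}e^{\kappa|X_u(\delta t)|}.
\]
Since $P_se^{j\kappa|\cdot|}\le Ae^{As}e^{j\kappa|\cdot|}$ for $j=1,2$, formula (\ref{two}) shows that the second moment of the sum is at most $Ae^{A\delta t}$, with $A$ independent of $\delta$. We fix $\delta\in(0,1/20)$ so small that $\E\Delta_t^2\le Ae^{-c_0t/2}$, and write $T=(1-\delta)t$.

We only consider pairs $(t,y)$ for which $t$ is large and $g=g(t,y)$ exceeds a fixed positive constant. By Lemma~\ref{lpsi}(b), they satisfy $|y|\le1.1\,bt$. So, by Lemma~\ref{lrho}(c), for $|f|\le A\chi_y$ we have
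\begin{equation}\label{cmean}
\Big|\E\Big[\sum_{u\in\cN_t}f(X_u(t))\,\Big|\,\cF_{\delta t}\Big]-e^{\lambda t}\langle\psi,f\rangle W_{\delta t}\Big|\le Ag\Delta_t .
\end{equation}
Call a pair \emph{interior} if $g>e^{\lambda\delta t/2}$, and \emph{frontal} otherwise. Frontal pairs satisfy $|y|\geq0.9\,bt$. For $u\in\cN_t$, let
\[
\cA_u=\int_0^Tv(X_u(t-s))\,\phi_y(s,X_u(t-s))\,ds .
\]
This is the functional of Lemma~\ref{key}, with $\chi=\chi_y$, for the families founded at time $\delta t$. Finally, let $v^+(t)$ and $v^-(t)$ be the maximum and the minimum of $v$ on the shell $bt/4\le|z|\le2bt$.

\begin{lemma}\label{lA}
(a) For interior pairs, $\cA_u\le Ae^{-ct}g$ for all $u$.

(b) For frontal pairs and $1\le s\le T$, $\ \int\rho(t-s,x_0,z)\phi_y^2(s,z)\,dz\le Ae^{-cs}g$.

(c) Let $\eps>0$ and $L=L(t)\to\infty$, $L\le\ln^2t$. For frontal pairs,
\[
\cA_u\le Ae^{v^+(t)L}L^{-d/2}+o(1)+\cA'_u,\qquad\E\sum_{u\in\cN_t}\chi_y(X_u(t))\cA_u'\le Ae^{-(\lambda-\eps)L}g ,
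\]
where $\cA'_u\geq0$, and the term $o(1)$ is non-random and depends on $t$ only.
\end{lemma}
\proof Lemma~\ref{lrho}(b) with $\eps=\lambda\delta/4$ gives $\cA_u\le A(e^{\lambda\delta t/4}+e^{-\lambda\delta t}g)$. This implies (a).

For frontal pairs, $e^{\lambda s}\psi(y)\le Ae^{-\lambda\delta t/2}$ when $s\le T$. Take a small $\alpha>0$ and apply Lemma~\ref{lrho}(b) with $\alpha^2/6$ in place of $\eps$. For $1\le s\le T$ we obtain
\begin{equation}\label{cone}
\phi_y(s,z)\le Ae^{\alpha^2s/6}\ \text{ for all }z,\qquad\phi_y(s,z)\le Ae^{-cs}\ \text{ if }|z-y|\geq\alpha s .
\end{equation}
By Lemmas~\ref{lrho}(a) and~\ref{lpsi}(a), if $\alpha$ is small enough, then
\begin{equation}\label{incone}
\int_{|z-y|<\alpha s}\rho(t-s,x_0,z)\phi_y^2(s,z)\,dz\le Ag\,s^de^{-(\lambda-K\alpha-\alpha^2/3)s}\le Ae^{-(\lambda-\eps)s}g .
\end{equation}
Since $\int\rho(t-s,x_0,z)\phi_y(s,z)\,dz=\phi_y(t,x_0)\le Ag$, part (b) follows from (\ref{cone}) and (\ref{incone}).

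For (c), let $\cA'_u$ be the part of the integral $\cA_u$ in which $s\geq L$ and $|X_u(t-s)-y|<\alpha s$. The required bound on the expectation is obtained by integrating (\ref{incone}) over $[L,T]$. By (\ref{cone}), the rest of the integral over $[L,T]$ is at most $Ae^{-cL}$.

It remains to consider $s\le L$. Write $w=v^+(t)$. If $|z-y|\geq bt/4$, then $\phi_y(s,z)\le e^{\|v\|s}\Gamma_s(z-y)\le e^{-t}$. Otherwise, the ball $B(z,bt/4)$ lies in the shell. The paths that leave this ball before time $s$ contribute at most $e^{-t}$ to $\phi_y(s,z)$. In both cases,
\[
v(z)\phi_y(s,z)\le we^{ws}(1+2s)^{-d/2}+Ae^{-t}.
\]
Splitting the integral at $s=1/w$, we see that for $w\le1\le L$,
\begin{equation}\label{int}
\int_0^Lwe^{ws}(1+2s)^{-d/2}\,ds\le A\big(\sqrt w+e^{wL}L^{-d/2}\big).
\end{equation}
As $w\to0$, this proves (c). \qed

\section{Growth of the number of particles in a moving domain}\label{sgrowth}

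For compactly supported $v$ and a fixed direction, the following theorem is contained in \cite{HK}, where all the moments are shown to converge.

\begin{theorem}\label{weak}
Let $y(t)$ be any non-random function. If $g(t,y(t))\to\infty$, then $R(t,y(t))\to W$ in $L^2$. If $g(t,y(t))\to\mu\in(0,\infty)$, then $n_t(U+y(t))$ converges in distribution to a variable that, given $W$, is Poisson with mean $\mu W$.
\end{theorem}
\proof Let $1\le s\le T$. Write $n_t(U+y)=\sum Z_j$, where $Z_j$ counts the descendants of the $j$-th particle alive at time $t-s$. Given $\cF_{t-s}$, these variables are independent. Let $m,m_1,m_2$ be the corresponding conditional quantities from Lemma~\ref{pois}. By (\ref{twoA}),
\[
\E m_1\le A\,\E\sum_{u\in\cN_t}\chi_y(X_u(t))\cA_u .
\]
For interior pairs, this is at most $Ae^{-ct}g^2$. For frontal pairs, we use Lemma~\ref{lA}(c) with $L=\min(\ln t,1/v^+(t))$, and Lemma~\ref{lA}(b), to get
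\begin{equation}\label{m12}
\E m_1=o(g),\qquad\E m_2\le Ae^{-cs}g ,
\end{equation}
uniformly in $y$ and $s$.

Now take $s=T$. By (\ref{cmean}), $m/g\to W$ in $L^2$, uniformly in $y$. The conditional variance of $n_t(U+y)$ is at most $m+m_1$. Hence, uniformly in $y$,
\begin{equation}\label{l2}
\E(R(t,y)-W)^2\le A/g+o(1),
\end{equation}
which proves the first statement.

If $g\to\mu$, then $m\to\mu W$ and $m_1,m_2\to0$ in probability. By Lemma~\ref{pois},
\[
\liminf_{t\to\infty}\Prob(n_t(U+y(t))=k)\geq\E\big[e^{-\mu W}(\mu W)^k/k!\big].
\]
The right hand sides add up to one, so the second statement follows. \qed

\section{The almost sure convergence}\label{sas}

Recall the function $\Theta^*$ defined in (\ref{thr}).

\begin{theorem}\label{main}
Let $\Theta$ be positive and non-decreasing, and let $\eps\in(0,1)$.

(a) If $\Theta(t)/\Theta^*(t,(1+\eps)v^+(t))\to\infty$, then (\ref{law}) holds almost surely.

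(b) If $\Theta(t)/\Theta^*(t,(1-\eps)v^-(t))$ does not tend to infinity, then (\ref{law}) fails almost surely on the event $W>0$.
\end{theorem}

For $a\geq0$ and $W>0$, let $I(a,W)=a\ln(a/W)-a+W$, with $I(0,W)=W$.

\begin{theorem}\label{crit}
Assume (\ref{decay}).

(a) For a positive non-decreasing $\Theta$, (\ref{law}) holds almost surely if and only if $\Theta(t)/\ln t\to\infty$.

(b) Let $\mu>0$. Almost surely on the event $W>0$, the set of limit points of $R(t,y)$, as $t\to\infty$ and $y$ ranges over the region $g(t,y)\geq\mu\ln t$, is the interval $\{a\geq0:I(a,W)\le d/\mu\}$.
\end{theorem}

Under (\ref{decay}), for small $\eps$ we have
\begin{equation}\label{small}
t^{(1+\eps)dv^+(t)/\lambda}(\ln t)^{-d/2}\to0 .
\end{equation}
Both thresholds in Theorem~\ref{main} are then asymptotic to $\ln t$, so Theorem~\ref{crit}(a) is a special case of Theorem~\ref{main}.

\medskip\noindent
{\bf Remark.} Suppose that $v(x)\sim\alpha\ln\ln|x|/\ln|x|$ with $\alpha>\lambda/2$. Such rates exist, since $\lambda\le\|v\|$ whatever the tail of $v$. By Theorem~\ref{main}, the law with $\Theta=(\ln t)^p$ holds for $p>p_*$ and fails for $p<p_*$, where
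\[
p_*=1+d\Big(\frac{\alpha}{\lambda}-\frac12\Big)>1 .
\]
Thus the constant in (\ref{decay}) is sharp. Since $v^+(t)\to0$, the function $\Theta=t^\eps$ is admissible for every $v$. No function $\Theta=t^{o(1)}$ is admissible for every $v$, as one sees by applying part (b) to a rate that decreases slowly enough.

\medskip\noindent
{\bf Remark.} When $v^+(t)\sim v^-(t)$, Theorem~\ref{main} determines the logarithm of the threshold up to a factor $1+o(1)$. It does not decide whether the threshold is exactly $\ln t$ in the borderline case $\alpha=\lambda/2$. If (\ref{decay}) fails and $v$ oscillates strongly on the shells, its two bounds need not match.

\medskip\noindent
{\it Proof of Theorem~\ref{main}(a).} Fix a small $\gamma>0$ and a number $\theta_0\geq1$.

\smallskip
{\it Step 1: passing to a grid.} Let
\[
U^+=\{z:{\rm dist}(z,U)\le2r\},\qquad U^-=\{z:{\rm dist}(z,\R^d\setminus U)>2r\},
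\]
where $r<1/2$ is so small that $U^+\setminus U^-$ has measure at most $\gamma$. Put
\[
F^+=1_{U^++y}+\gamma\chi_y,\qquad F^-=(1-\gamma)1_{U^-+y}.
\]
There is a constant $A_0\geq1$, depending only on $U$ and $\psi$, such that
\begin{equation}\label{A0}
F^\pm\le A_0\chi_y,\qquad|e^{\lambda t}\langle\psi,F^\pm\rangle-g|\le A_0\gamma g .
\end{equation}
Consider the grid points $(t,y)\in h\mathbb{N}\times h\mathbb{Z}^d$ and the cells $[t,t+h]\times(y+[0,h]^d)$. We take $h<r/\sqrt d$ so small that $\ln g$ varies by at most $\gamma$ on each cell.

Call $u\in\cN_t$ \emph{calm} if, during $[t,t+h]$, it neither splits nor dies and stays within distance $r$ of $X_u(t)$. Let $\zeta^-_u=1$ if $u$ is calm and $X_u(t)\in U^-+y$, and $\zeta_u^-=0$ otherwise. Let $\zeta^+_u$ be the largest number of descendants of $u$ (including $u$ itself) that are simultaneously at distance less than $r$ from $U+y$ at some time in $[t,t+h]$. For every $(t',y')$ in the cell,
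\begin{equation}\label{sand}
\sum_{u\in\cN_t}\zeta_u^-\le n_{t'}(U+y')\le\sum_{u\in\cN_t}\zeta_u^+ .
\end{equation}

For $\theta\in(0,\theta_0]$, put $q=e^\theta-1$ and $q'=1-e^{-\theta}$. We claim that, if $h$ is small enough, then for all such $\theta$,
\begin{equation}\label{marks}
\E[e^{\theta\zeta^+_u}|\cF_t]\le1+qF^+(X_u(t)),\qquad\E[e^{-\theta\zeta^-_u}|\cF_t]\le1-q'F^-(X_u(t)).
\end{equation}
The probability of not being calm tends to zero with $h$, uniformly in the position $z=X_u(t)$. This gives the second inequality.

For the first one, note that $\zeta^+_u\le1_{U^++y}(z)$ if $u$ is calm. In general, $\zeta_u^+\le\hat n$, where $\hat n$ is the number of descendants of $u$ at time $t+h$ when annihilation is switched off. Hence
\[
(e^{\theta\zeta_u^+}-1)/q\le1_{U^++y}(z)+\hat ne^{\theta_0\hat n}\,1_{\{u\text{ is not calm}\}}1_{\{\zeta_u^+>0\}}.
\]
The variable $\hat n$ is dominated by a geometric one with parameter $e^{-\|v\|h}$. So the third moment of $\hat ne^{\theta_0\hat n}$ stays bounded as $h\downarrow0$. By the many-to-one formula and the Gaussian tail bound, the conditional probability that $\zeta_u^+>0$ is at most $Ae^{-3|z-y|^2}$ for all small $h$. By H\"older's inequality with three equal exponents, the conditional expectation of the last term is at most $\gamma\chi_y(z)$ when $h$ is small. This proves (\ref{marks}). Letting $\theta\downarrow0$, we also get $\E[\zeta_u^+|\cF_t]\le F^+(X_u(t))$.

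\smallskip
{\it Step 2: truncation.} To each grid point with $g\geq1$ and $t$ large we assign numbers $\eta$ and $\Lambda$. A particle is called \emph{good} if $\cA_u\le\eta$, and \emph{bad} otherwise. Let
\[
\pi=g^{-1}\,\E\sum_{u\text{ bad}}\chi_y(X_u(t)).
\]
We distinguish three types of points.

(I) If $g\le t$, take $\Lambda=(d+\gamma)\ln t$, and use Lemma~\ref{lA}(c) with $L=(1+\eps)(d/\lambda)\ln t$. We can choose
\begin{equation}\label{eta}
\eta=At^{(1+\eps)dv^+(t)/\lambda}(\ln t)^{-d/2}+o(1)
\end{equation}
so that every bad particle has $\cA_u'>1/\ln t$. Taking the small parameter in that lemma small enough, we get $\pi\le At^{-d-\eps/2}$.

(II) If $t<g\le e^{\lambda\delta t/2}$, take $\Lambda=(d+2)\ln t$ and $\eta=\sqrt t$. Lemma~\ref{lA}(c) with $L=(d+3)\lambda^{-1}\ln t$ shows that every bad particle has $\cA'_u>1$, and that $\pi\le At^{-d-2}$.

(III) For interior points, take $\Lambda=(d+2)\ln t$ and $\eta=Ae^{-ct}g$. Then $\pi=0$ by Lemma~\ref{lA}(a).

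There are $O(N^{d+1})$ points of all types with $t\in[N,2N]$. Only $O(N^d\ln N)$ of them are of type (I), because for fixed $y$ the condition $1\le g\le 2N$ confines $t$ to an interval of length $\lambda^{-1}\ln(2N)$. Summing over the grid, we conclude that
\begin{equation}\label{sum}
\sum(\pi+e^{-\Lambda})<\infty .
\end{equation}

\smallskip
{\it Step 3: exponential bounds.} For each grid point choose a non-random $\theta\in(0,\theta_0]$ with $A_0q\eta<1$. Let $Z^\pm$ be the sum of $\zeta_u^\pm$ over the good particles, and let
\[
M^\pm=\E\Big[\sum_{u\text{ good}}F^\pm(X_u(t))\,\Big|\,\cF_{\delta t}\Big].
\]
Condition first on $\cF_t$ and use (\ref{marks}). Then apply (\ref{up}) and (\ref{down}), with $f=F^\pm/A_0$, to each of the independent families founded at time $\delta t$. This gives
\[
\E[e^{\theta Z^+}|\cF_{\delta t}]\le\exp\Big(\frac{qM^+}{1-A_0q\eta}\Big),\qquad\E[e^{-\theta Z^-}|\cF_{\delta t}]\le\exp\big(-q'(1-A_0q'\eta)M^-\big).
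\]
By the Markov inequality, each of the following four inequalities fails with probability at most $e^{-\Lambda}+A_0\pi/\gamma$:
\[
\theta Z^+\le\frac{qM^+}{1-A_0q\eta}+\Lambda,\qquad\theta Z^-\geq q'(1-A_0q'\eta)M^--\Lambda,
\]
\[
\sum_{u\text{ bad}}\zeta_u^+\le\gamma g,\qquad\E\Big[\sum_{u\text{ bad}}F^-(X_u(t))\,\Big|\,\cF_{\delta t}\Big]\le\gamma g .
\]
By (\ref{sum}) and the Borel--Cantelli lemma, almost surely all four hold at all but finitely many grid points. Moreover, $W_{\delta t}\to W$ and $\Delta_t\to0$ almost surely along $t\in h\mathbb{N}$. Put $D=(A_0+2)(1+W)$. From (\ref{cmean}) and (\ref{A0}) we obtain $M^+\le(W+D\gamma)g$ and $M^-\geq(W-D\gamma)g$ for large $t$. By (\ref{sand}), almost surely, for all large $t$ and all $(t',y')$ in the cell of $(t,y)$,
\begin{equation}\label{final}
\frac{q'(1-A_0q'\eta)}{\theta}(W-D\gamma)-\frac{\Lambda}{\theta g}\ \le\ \frac{n_{t'}(U+y')}{g}\ \le\ \frac{q\,(W+D\gamma)}{\theta(1-A_0q\eta)}+\frac{\Lambda}{\theta g}+\gamma .
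\end{equation}

Now take $\theta=\gamma/(1+\eta)$, with $\gamma<1/(4A_0)$. Both bounds in (\ref{final}) differ from $W$ by at most
\[
A(1+W)\gamma+\frac{(d+2)(1+\eta)\ln t}{\gamma g},
\]
where $A$ does not depend on $\gamma$. The last term tends to zero uniformly over the points of types (II) and (III). If a cell contains a point with $g(t',y')\geq\Theta(t')$, then $g(t,y)\geq e^{-\gamma}\Theta(t)$. For such points of type (I), the last term tends to zero by (\ref{eta}) and the assumption on $\Theta$. It remains to let $\gamma\downarrow0$ along a sequence. \qed

\medskip\noindent
{\it Proof that the limit points in Theorem~\ref{crit}(b) lie in the interval.} We use (\ref{final}) again. At the points of types (II) and (III) we keep the same $\theta$, and the resulting limit is $W$. At the points of type (I), $\eta\to0$ by (\ref{small}), so we may take any fixed $\theta>0$, with $\theta_0=\max(1,\theta)$. For the relevant cells, $\Lambda/g\le e^\gamma(d+\gamma)/\mu$. Letting $\gamma\downarrow0$, we find that almost surely every limit point $a$ satisfies
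\[
(1-e^{-\theta})W-d/\mu\le\theta a\le(e^\theta-1)W+d/\mu
\]
for all rational $\theta>0$. Thus $a$ is finite and
\[
I(a,W)=\sup_{\theta\in\R}\big(\theta a-(e^\theta-1)W\big)\le d/\mu .
\]
\qed

\section{Fluctuations behind the front}\label{sfluct}

In this section we prove Theorem~\ref{main}(b) and the remaining half of Theorem~\ref{crit}(b). Both proofs rest on a large number of almost independent trials.

Let $N$ be large and $L_N=\ln^2N$. A \emph{system of trials} is a non-random finite set of pairs $(t,y)$, with $t\in[N,2N]\cap L_N\mathbb{N}$, such that the points $y$ with the same $t$ are at distances at least $L_N^2$ from each other. Suppose we prescribe a level $G(t)$ with $1\le G(t)\le N^{o(1)}$. By continuity and Lemma~\ref{lpsi}(b), every ray from the origin contains a point with $g(t,y)=G(t)$, and all such points satisfy $|y|\sim bt$. Hence there is a system of $N^{d-o(1)}$ trials on this level. Their directions can be taken from any given non-empty open subset of the unit sphere.

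For some $s\le L_N$, we shall declare a trial $(t,y)$ \emph{ready} on an event in $\cF_{t-s}$, and \emph{successful} on an event in $\cF_t$. Given $\cF_{t-s}$, the successes of the trials with the same $t$ will be independent, and each ready trial will succeed with probability at least $p$. Then
\begin{equation}\label{trials}
\Prob(\text{at least }M\text{ trials are ready and none succeeds})\le(1-p)^M .
\end{equation}
Indeed, let $M_t$ be the number of ready trials with times up to $t$. Then $(1-p)^{-M_t}$, multiplied by the indicator of no success up to time $t$, is a supermartingale along the times of the trials.

We say that a property holds \emph{with high probability on an event} $E$ if the probability that $E$ occurs and the property fails tends to zero as $N\to\infty$. In that case, given any sequence $N\to\infty$, almost surely on $E$ the property holds for infinitely many of its terms.

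\begin{lemma}\label{occur}
Let $\mu,\nu>0$ and $a\geq0$. For each large $N$, take a system of at least $N^{\nu-o(1)}$ trials with $g(t,y)=\mu\ln t$. Then, with high probability on the event $\{W>0,\ \mu I(a,W)<\nu\}$, some trial satisfies $n_t(U+y)=\lfloor a\mu\ln t\rfloor$.
\end{lemma}
\proof It suffices to consider the event $W\in J$, where $J$ is an open interval with compact closure in $(0,\infty)$ on which $\mu I(a,\cdot)<\nu-2\eps$ for some $\eps>0$.

Take $s=L_N$ and write $n_t(U+y)=\sum Z_j$ as in the proof of Theorem~\ref{weak}. Keep only those $j$ for which the $j$-th particle is within distance $L_N^2/3$ of $y$ at time $t-s$. By Lemmas~\ref{lrho}(a) and~\ref{lpsi}(a), the expectation of the omitted part is at most
\[
Ag\,e^{\|v\|L_N}\int_{|z|>L_N^2/3}e^{K|z|}\Gamma_{L_N}(z)\,dz .
\]
This decays faster than any power of $N$, while there are $O(N^{d+1})$ trials. So, with probability tending to one, the omitted part vanishes in every trial. Call a trial successful if the retained sum equals $\lfloor a\mu\ln t\rfloor$. Different trials with the same $t$ use disjoint sets of particles, which gives the required independence.

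Let $m,m_1,m_2$ refer to the retained sum. By the conditional Jensen inequality and (\ref{l2}),
\[
\E\big|\E[R(t,y)|\cF_{t-s}]-W_{t-s}\big|\le\E|R(t,y)-W|\to0 .
\]
Hence $m/g\to W$ in probability, uniformly over the trials. Call a trial ready if
\[
m/g\in J,\qquad m_1\le\eps_Ng,\qquad m_2\le1/N .
\]
By (\ref{m12}), if $\eps_N\to0$ slowly enough, then the probability that $W\in J$ and a given trial is not ready tends to zero, uniformly over the trials. By the Markov inequality, at least half of the trials are ready with high probability on $\{W\in J\}$.

By Lemma~\ref{pois} and Stirling's formula, a ready trial succeeds with conditional probability at least
\[
\exp\big(-gI(a,m/g)-o(\ln N)\big)\geq N^{-\nu+\eps}.
\]
The lemma now follows from (\ref{trials}). \qed

\medskip
Taking $\nu=d$, we see that, almost surely on $\{W>0\}$, every rational $a\geq0$ with $I(a,W)<d/\mu$ is a limit point in Theorem~\ref{crit}(b). The set of limit points is closed, so that theorem's part (b) is proved.

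\medskip\noindent
{\bf Remark.} The factor $\ln t$ is not just the price of uniformity in $y$. Lemma~\ref{occur} with $\nu=1$ shows that, along any single non-random curve with $g(t,y(t))=\mu\ln t$, the ratio $R(t,y(t))$ diverges almost surely on $\{W>0\}$. It nevertheless converges in $L^2$, by Theorem~\ref{weak}.

\medskip\noindent
{\it Proof of Theorem~\ref{main}(b).} There is a sequence $N\to\infty$ along which
\[
\Theta(2N)\le A\,\Theta^*(2N,(1-\eps)w),\qquad\text{where }w=v^-(2N).
\]
Put $H=N^{(1-\eps)dw/\lambda}(\ln N)^{-d/2}$. As $w\to0$, we have $\Theta(t)\le A(1+H)\ln N$ for $t\le2N$. Passing to a subsequence, we may assume that either $H\le1$ for all $N$ or $H>1$ for all $N$.

If $H\le1$, choose $\mu$ so that $\mu\ln t\geq\Theta(t)$ on $[N,2N]$. On the event $W>0$ there is a rational $a\neq W$ with $\mu I(a,W)<d$. Lemma~\ref{occur} then shows that (\ref{law}) fails.

Now let $H>1$, so that $w\ln N\to\infty$. Take a system of $N^{d-o(1)}$ trials on the level $G=AH\ln N$, with $A$ so large that $G\geq\Theta(2N)$. For each of them, $v\geq w$ and $\beta=0$ on the ball $B(y,L_N)$. Put
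\[
L=(1-\eps/2)\frac d\lambda\ln N,\qquad\ell=(1+\gamma)L,\qquad\bar m=e^{wL}L^{-d/2},
\]
where $\gamma>0$ is such that $(1+\gamma)^3(1-\eps/2)\le1-\eps/4$. Note that
\begin{equation}\label{gain}
\bar m\to\infty,\qquad L\bar m/G\geq cN^{\eps dw/(2\lambda)}\to\infty .
\end{equation}
We shall find a trial with at least $cL\bar m$ particles in $U+y$. They will all descend from one particle that reaches $y$ early.

By Lemma~\ref{lpsi}(c), for each trial there is a point $z$ with $|z-y|=(1+\gamma)\kappa\ell$ such that
\[
g(t-2\ell,z)\geq cG\exp\big(-2\lambda\ell+(1+\gamma)\kappa^2\ell-o(\ell)\big)\geq N^{c}.
\]
Take $s=2\ell$, and call the trial ready if $U+z$ contains a particle at time $t-2\ell$. We apply part (a) of the theorem, with $\Theta$ equal to a small power of $t$. It shows that, almost surely on $\{W>0\}$, all the trials are ready once $N$ is large. In each ready trial select one such particle. Different trials with the same $t$ select different particles. Call the trial successful if the selected particle has at least $cL\bar m$ descendants in $U+y$ at time $t$. We bound the probability of success in three stages.

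First, follow one line of descent for time $\ell$. The probability that it ends in $B(y,1)$ without leaving $B(y,L_N)$ is at least
\[
\exp\big(-(1+\gamma)^2\lambda\ell-o(\ell)\big)\geq N^{-(1-\eps/4)d-o(1)}.
\]
From then on, by thinning the splittings, the progeny of this particle contains a branching Brownian motion with constant rate $w$, until a particle of the latter leaves $B(y,L_N)$. By the many-to-one formula, the probability of such an exit within time $\ell$ decays faster than any power of $N$. We may therefore work with the constant rate process.

Second, after time $\gamma L$ this process has at least $k=\lceil L\rceil$ particles with probability
\[
(1-e^{-w\gamma L})^{k-1}=N^{-o(1)},
\]
since $wL\to\infty$. Given the genealogy, pick $k$ of them. Each is within distance $A\sqrt L$ of $y$ with probability at least $3/4$, if $A$ is large. So at least $k/2$ of them are within that distance with probability at least $1/2$.

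Third, after a further time $L$, each of these particles has a number of descendants in $U+y$ whose mean is of order $\bar m$. By (\ref{twoA}) and (\ref{int}), applied to the constant rate process, the second moment of this number is at most $A\bar m^2$. The numbers are independent. By the Chebyshev inequality, their sum is at least $cL\bar m$ with probability at least $1/2$.

Thus a ready trial succeeds with probability at least $N^{-(1-\eps/4)d-o(1)}$. By (\ref{trials}), some trial succeeds with high probability on $\{W>0\}$. By (\ref{gain}), almost surely on this event, $R(t,y)$ is unbounded as $t\to\infty$ in the region $g(t,y)\geq\Theta(t)$. \qed

\section{The region covered by the particles}\label{sshape}

Assume now that $v$ has compact support. It is known (see \cite{KM}, and \cite{HK} for $\beta\not\equiv0$) that there is a positive continuous function $\Psi$ on the unit sphere such that, uniformly in the direction,
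\begin{equation}\label{psias}
\psi(y)\sim\Psi(y/|y|)\,|y|^{\frac{1-d}{2}}e^{-\kappa|y|}\quad\text{as }|y|\to\infty .
\end{equation}
Let $r_t=\inf\{|y|:n_t(B(y,1))=0\}$. This is the radius of the largest ball about the origin that is covered by the unit neighborhoods of the particles. The shape theorem of \cite{KM} gives $r_t/t\to b$ on the event of exponential growth. We refine it as follows. Put
\[
r(t)=bt-\frac{d-1}{2\kappa}\ln t-\frac1\kappa\ln\ln t,\qquad C=b^{\frac{1-d}{2}}\,\min\Psi\int_{|z|<1}e^{\kappa z_1}dz .
\]

\begin{theorem}
Almost surely on the event $W>0$,
\[
\liminf_{t\to\infty}\,(r_t-r(t))=\frac1\kappa\ln\frac{CW}{d}.
\]
\end{theorem}
\proof Let $U$ be the unit ball. By (\ref{psias}), if $|y|=r(t)+\xi$ with $\xi$ bounded, then
\begin{equation}\label{gas}
g(t,y)\sim C\,\frac{\Psi(y/|y|)}{\min\Psi}\,e^{-\kappa\xi}\ln t .
\end{equation}
Also, $g(t,y)\geq(C-o(1))e^{-\kappa\xi}\ln t$ on the whole ball $|y|\le r(t)+\xi$.

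Let $\mu>d/W$ be rational. Since $I(0,W)=W>d/\mu$, zero is not a limit point in Theorem~\ref{crit}(b). So, for large $t$, no ball $B(y,1)$ with $g(t,y)\geq\mu\ln t$ is empty. This shows that the lower limit is at least $\kappa^{-1}\ln(C/\mu)$.

Now let $\mu<d/W$ and $\eps>0$ be rational. Apply Lemma~\ref{occur} with $a=0$ and $\nu=d$, using only the directions in which $\Psi<(1+\eps)\min\Psi$. We find empty balls $B(y,1)$ in these directions, with $g(t,y)=\mu\ln t$, at arbitrarily large times. By (\ref{gas}), the lower limit is at most $\kappa^{-1}\ln((1+\eps)C/\mu)$. Letting $\eps\downarrow0$ and $\mu\to d/W$ in the two bounds completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AH} Asmussen S., Hering H., {\it Strong limit theorems for general supercritical branching processes with applications to branching diffusions}, Z. Wahrsch. Verw. Gebiete 36 (1976), 195--212.

\bibitem{B1} Bocharov S., {\it Limiting distribution of particles near the frontier in the catalytic branching Brownian motion}, Acta Appl. Math. 169 (2020).

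\bibitem{B2} Bocharov S., {\it Fluctuations of the rightmost particle in the catalytic branching Brownian motion}, arXiv:2008.02253.

\bibitem{CS} Chen Z.-Q., Shiozawa Y., {\it Limit theorems for branching Markov processes}, J. Funct. Anal. 250 (2007), 374--399.

\bibitem{EHK} Engl\"ander J., Harris S. C., Kyprianou A. E., {\it Strong law of large numbers for branching diffusions}, Ann. Inst. H. Poincar\'e Probab. Statist. 46 (2010), 279--298.

\bibitem{ER} Erd\H{o}s P., R\'enyi A., {\it On a new law of large numbers}, J. Analyse Math. 23 (1970), 103--111.

\bibitem{Er} Erickson K. B., {\it Rate of expansion of an inhomogeneous branching process of Brownian particles}, Z. Wahrsch. Verw. Gebiete 66 (1984), 129--140.

\bibitem{GT} Gilbarg D., Trudinger N. S., {\it Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem{HK} Hebbar P., Koralov L., {\it Distribution of particles near the front in supercritical branching Brownian motion with compactly supported branching}, arXiv:2601.10833.

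\bibitem{Kh} Khasminskii R. Z., {\it On positive solutions of the equation $\mathfrak{A}u+Vu=0$}, Theory Probab. Appl. 4 (1959), 309--318.

\bibitem{KM} Koralov L., Molchanov S., {\it Branching diffusion in the super-critical regime}, arXiv preprint, July 2012.

\bibitem{LS} Lalley S., Sellke T., {\it Traveling waves in inhomogeneous branching Brownian motions. I}, Ann. Probab. 16 (1988), 1051--1062.

\bibitem{MM} Ma H., Maillard P., {\it Exponential moments of truncated branching random walk martingales}, arXiv:2504.20963.

\bibitem{N} Nishimori Y., {\it Limiting distributions for particles near the frontier of spatially inhomogeneous branching Brownian motions}, arXiv:2104.13063.

\bibitem{NS} Nishimori Y., Shiozawa Y., {\it Limiting distributions for the maximal displacement of branching Brownian motions}, arXiv:1903.02851.

\bibitem{RS} Reed M., Simon B., {\it Methods of modern mathematical physics IV: Analysis of operators}, Academic Press, 1978.

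\bibitem{S} Shiozawa Y., {\it Maximal displacement and population growth for branching Brownian motions}, arXiv:1807.11778.

\end{thebibliography}
\end{document}
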